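\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amsthm,amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\1}{\mathbf 1}
\newcommand{\E}{\mathcal E}
\begin{document}

\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem*{exam}{Example}
\pagestyle{plain}
\title{Sharp Sobolev and Cwikel--Lieb--Rozenblum Inequalities over Non-Archimedean Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the best constant and all the extremal functions in the Sobolev inequality for the fractional differentiation operator $D^\alpha$ on $K^n$, where $K$ is a non-Archimedean local field and $0<\alpha <n$. We prove that this constant also gives the optimal Cwikel--Lieb--Rozenblum bound for the number of negative eigenvalues of $D^\alpha -V$. For $\alpha >n$ we find the optimal constant in the critical Lieb--Thirring inequality. Thus, at the endpoint exponent, the Lieb--Thirring constant equals the one-bound-state constant for every such field, every dimension, and every order $\alpha \ne n$. No symmetry of functions or potentials is assumed; we prove that ground states are always radial.
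\end{abstract}

\section{Introduction}

In analysis over a non-Archimedean local field $K$, the place of the Laplacian is taken by the Vladimirov--Taibleson operator $D^\alpha$, $\alpha >0$, whose symbol on $K^n$ is $|\xi |^\alpha$. Its perturbations $D^\alpha -V$ are the Schr\"odinger operators of $p$-adic mathematical physics; see the books \cite{T}, \cite{VVZ}, \cite{K}.

Kochubei \cite{K14} showed that on radial functions, equations containing $D^\alpha$ can be handled like ordinary differential equations; for later developments see \cite{K20}, \cite{AKS}. In real analysis, radial equations owe much of their importance to the fact that they solve extremal problems posed without any symmetry. The model result is Lieb's theorem \cite{L} on the best constants in the Sobolev and Hardy--Littlewood--Sobolev inequalities. Over $K$, the usual passage to radial functions is missing. The measures of balls form a geometric progression, so that a function has in general no equimeasurable radial rearrangement. The two inequalities have been known with unspecified constants \cite{T}, \cite{KV}, \cite{K23}, while best constants have been found for Hardy inequalities \cite{BGM20}, \cite{Sun}.

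Let $q$ be the cardinality of the residue field of $K$, and let $0<\alpha <n$. We prove (Theorem 1) that
\begin{equation}\label{sob}
(D^\alpha u,u)\ge S\|u\|_{2n/(n-\alpha )}^2,\qquad S=\frac{1-q^{\alpha -n}}{1-q^{-\alpha -n}}\left( 1+q^{-n}\right)^{\alpha /n},
\end{equation}
with equality exactly for the multiples, translates and dilates of $\max (1,|x|)^{\alpha -n}$. In terms of the local zeta factor $\zeta (z)=(1-q^{-z})^{-1}$,
$$
S=\frac{\zeta (n+\alpha )}{\zeta (n-\alpha )}\left( \frac{\zeta (n)}{\zeta (2n)}\right)^{\alpha /n}.
$$
With the Archimedean factor $\zeta (z)=\pi^{-z/2}\Gamma (z/2)$, this is precisely Lieb's constant for the operator $(-\Delta /4\pi^2)^{\alpha /2}$ on $\mathbb R^n$.

Our second main result (Theorem 4) is that, for any potential $V\ge 0$, the number $N(V)$ of negative eigenvalues of $D^\alpha -V$ satisfies
\begin{equation}\label{clr}
N(V)\le S^{-n/\alpha }\int\limits_{K^n}V(x)^{n/\alpha }\,dx,
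\end{equation}
and that the constant is optimal. Bounds of this Cwikel--Lieb--Rozenblum type were studied for hierarchical operators in \cite{MV}, \cite{BGM18}. For general Markov generators they follow from the Sobolev inequality with an additional factor $e^{n/\alpha -1}$; see \cite{LS}, \cite{FLS}. The point of (\ref{clr}) is that there is no loss at all. For $\alpha >n$, the endpoint inequality concerns the moment of order $1-n/\alpha$ of the negative eigenvalues, and we find its best constant too (Theorem 5). For $\alpha =n$ there is no endpoint inequality, since arbitrarily weak potentials create a negative eigenvalue \cite{BGM18}. We do not determine the constants for moments above the endpoint.

The question whether the best constant in such a bound is already determined by the first eigenvalue goes back to Lieb and Thirring \cite{LT}; see \cite{FLW}. On the real line the answer is positive for the moment $1/2$ \cite{HLT} and, according to the recent preprints \cite{RS}, \cite{O}, for the moments between $1/2$ and $3/2$. For the number of negative eigenvalues of $-\Delta -V$ on $\mathbb R^n$, it is negative if $n\ge 7$ \cite{GGM}. In contrast, (\ref{clr}) holds in all dimensions.

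The proof of (\ref{sob}) compares the $q+1$ parts into which a ball divides the field, and shows that an extremal can differ from the minimal solution of its equation on at most one of them. It draws on three ideas from real analysis: the instability of non-minimal solutions of convex problems (see \cite{CR}), the derivation of symmetry from a bound on the Morse index \cite{P}, and the use of the second variation together with conformal invariance in place of rearrangements \cite{FL}. The proof of (\ref{clr}) cuts a potential with $m$ bound states into $m$ disjoint pieces, each having a bound state. Its closest relatives are the counting of nodal intervals on the half-line \cite{GGM} and Solomyak's partitions of metric trees \cite{So}. For $\alpha >n$ we follow the method of \cite{HLT}, for which we establish the necessary monotonicity of the resolvent kernel.

\section{Preliminaries}

{\bf 2.1. Local fields.} We write $|\cdot |$ for the normalized absolute value on $K$, and
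$$
O=\{ |x|\le 1\},\qquad P=\{ |x|<1\},\qquad B_N=\{ |x|\le q^N\}.
$$
A {\it ball} is a set $a+B_k$, $a\in K$, $k\in \mathbb Z$. Its Haar measure equals its radius $q^k$. Two balls are either nested or disjoint. A ball of radius $q^k$ is the disjoint union of $q$ balls of radius $q^{k-1}$, called its {\it children}. We will use the formulas (see \cite{VVZ}, \cite{K})
\begin{equation}\label{int}
\int\limits_{B_k}|x|^{\alpha -1}\,dx=Aq^{\alpha k},\qquad A=\frac{1-q^{-1}}{1-q^{-\alpha }},
\end{equation}
\begin{equation}\label{inv}
\left| \frac1z-\frac1{z'}\right| =\frac{|z-z'|}{|z||z'|},\qquad \int\limits_K\varphi (x)\,dx=\int\limits_K\varphi (1/z)|z|^{-2}\,dz.
\end{equation}

The Fourier transform $u\mapsto \widetilde u$ is taken with respect to an additive character $\chi$ of rank zero. It is unitary on $L_2$ and maps the space $\mathcal D$ of locally constant compactly supported functions onto itself. On $K^n$ we put $|x|=\max |x_j|$ and
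$$
\E (u)=(D^\alpha u,u)=\int\limits_{K^n}|\xi |^\alpha |\widetilde u(\xi )|^2\,d\xi .
$$
The completions of $\mathcal D$ with respect to $\E (u)$ and $\E (u)+\|u\|_2^2$ are denoted by $\dot H^{\alpha /2}$ (for $\alpha <n$) and $H^{\alpha /2}$.

The space $K^n$ can be identified, with preservation of measure, with the unramified extension $L$ of degree $n$. The residue field of $L$ has $q^n$ elements, $|x|_L=|x|^n$, and $D^\alpha$ becomes the operator $D^{\alpha /n}$ on $L$ (\cite{K23}, Section 2). Therefore each of our theorems follows from its case $n=1$ by substituting $q^n$ for $q$ and $\alpha /n$ for $\alpha$. {\it The theorems are stated for $K^n$; everywhere else below, $n=1$.}

\bigskip
{\bf 2.2. Riesz potentials and resolvents.} For $0<\alpha <1$, put
$$
(Gf)(x)=\int\limits_K|x-y|^{\alpha -1}f(y)\,dy,\qquad Q(f)=\int\limits_K(Gf)\overline f\,dx.
$$
The operator $D^{-\alpha }=c_\alpha G$, where $c_\alpha =\dfrac{1-q^{-\alpha }}{1-q^{\alpha -1}}$, has the symbol $|\xi |^{-\alpha }$ \cite{VVZ}. Hence
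\begin{equation}\label{dual}
c_\alpha Q(f)=\sup\limits_{0\ne v\in \mathcal D}\frac{\left| \int v\overline f\,dx\right|^2}{\E (v)},\qquad f\in \mathcal D.
\end{equation}

Now let $\alpha >0$ be arbitrary. The orthogonal projection $\Pi_k$ with the symbol $\1_{B_k}(\xi )$ averages a function over each ball of radius $q^{-k}$. Comparing symbols, we get for $E>0$ the norm convergent expansion
\begin{equation}\label{res}
R_E=(D^\alpha +E)^{-1}=\sum\limits_{k\in \mathbb Z}g_k(E)\Pi_k,\qquad g_k(E)=\frac1{q^{\alpha k}+E}-\frac1{q^{\alpha (k+1)}+E}>0.
\end{equation}
Equivalently,
\begin{equation}\label{balls}
(R_Ef,f)=\sum\limits_Bw_B\Bigl| \int\limits_Bf\,dx\Bigr|^2,
\end{equation}
where $B$ runs over all balls, and $w_B=q^kg_k(E)$ for a ball of radius $q^{-k}$.

Let $R_{E,B}$ be the operator obtained by keeping in (\ref{balls}) only the balls contained in $B$. Its kernel is nonnegative and supported in $B\times B$. If $B$ has radius $q^{-l}$, then $R_{E,B}$ acts on $L_2(B)$ as $\sum_{k\ge l}g_k(E)\Pi_k$, so that
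\begin{equation}\label{tau}
R_{E,B}\1_B=\tau_B\1_B,\qquad \|R_{E,B}\|=\tau_B=(q^{\alpha l}+E)^{-1}.
\end{equation}

\bigskip
{\bf 2.3. Negative eigenvalues.} A {\it potential} is a locally integrable function $V\ge 0$. For $E\ge 0$, let $N(E,V)$ be the supremum of the dimensions of those subspaces of $\mathcal D$ on which the form
\begin{equation}\label{form}
\E (u)+E\|u\|_2^2-\int V|u|^2\,dx
\end{equation}
is negative definite. The same definition is used on $K^n$, and $N(V)=N(0,V)$. This quantity is non-decreasing in $V$ and non-increasing in $E$.

If $V$ is bounded and compactly supported, then by (\ref{res}) the operator $V^{1/2}R_EV^{1/2}$ is a norm limit of finite rank operators, hence compact. By approximation, the same is true for $V\in L_{1/\alpha }$, $\alpha <1$, and for $V\in L_1$, $\alpha >1$. Here one uses the imbedding of $H^{\alpha /2}$ into $L_{2/(1-\alpha )}$ (Theorem 1) and into $L_\infty$ (the Cauchy inequality), respectively.

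In all these cases $D^\alpha -V$ is defined as a form sum, its negative spectrum consists of eigenvalues $-E_1\le -E_2\le \ldots$, and $N(E,V)$ is the number of those below $-E$. The Birman--Schwinger principle (see \cite{FLW}) states that, for $E>0$, $N(E,V)$ equals the number of eigenvalues of $V^{1/2}R_EV^{1/2}$ exceeding 1, and that the $j$-th largest eigenvalue of $V^{1/2}R_{E_j}V^{1/2}$ equals 1.

\section{The Sobolev Inequality and Its Extremals}

{\bf 3.1. Two variational lemmas.} In this subsection $1<s<2$, and all functions are real-valued. Pointwise relations are understood almost everywhere.

\medskip
\begin{lem}
Let $\mathcal Q$ be a quadratic form on a linear subspace $X\subset L_s(K)$. Suppose that a function $f>0$ maximizes the quotient $\mathcal Q(f)/\|f\|_s^2$ on $X$, and that $\mathcal Q(f)=\int f^s\,dx$. Then the form
$$
\mathcal Q(h)-(s-1)\int f^{s-2}h^2\,dx
$$
cannot be positive definite on a two-dimensional subspace of $\{ h\in X:\ h/f\in L_\infty \}$.
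\end{lem}

\medskip
{\it Proof}. The vanishing of the first variation means that $\mathcal Q(f,h)=\int f^{s-1}h\,dx$ for $h\in X$. Any two-dimensional subspace contains an element $h\ne 0$ for which this number is zero. Put $M=\int f^s\,dx$. If $h/f$ is bounded, Taylor's formula gives
$$
\frac{\mathcal Q(f+\varepsilon h)}{\|f+\varepsilon h\|_s^2}=M^{1-2/s}+\varepsilon^2M^{-2/s}\left[ \mathcal Q(h)-(s-1)\int f^{s-2}h^2\,dx\right] +O(\varepsilon^3).
$$
Since $f$ is a maximizer, the expression in brackets is not positive. $\qquad \blacksquare$

\medskip
\begin{lem}
Let $T$ be an integral operator with a nonnegative kernel on a ball $B$, such that $T1$ is a constant $\tau$. Suppose that $t>0$, and that a nonnegative function $g\in L_s(B)$ satisfies $g^{s-1}=t+Tg$. Then there is a number $c>0$, depending only on $s,t,\tau$, such that $h=g-c\ge 0$ and, unless $h=0$,
\begin{equation}\label{unst}
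\int\limits_Bh\,Th\,dx>(s-1)\int\limits_Bg^{s-2}h^2\,dx.
\end{equation}
\end{lem}

\medskip
{\it Proof}. Define $c_0=0$, $c_{j+1}=(t+\tau c_j)^{1/(s-1)}$. By induction, this sequence is non-decreasing and $c_j\le g$. Its limit $c$ satisfies $0<c\le g$ and $c^{s-1}=t+\tau c$. Subtracting the two equations and using the strict concavity of the power $s-1$, we get
$$
Th=g^{s-1}-c^{s-1}>(s-1)g^{s-2}h\qquad \text{wherever $h>0$}.
$$
We multiply by $h$ and integrate. The integrals are finite, because $0\le h\le g$. $\qquad \blacksquare$

\bigskip
{\bf 3.2. The structure of maximizers.} Let $0<\alpha <1$, and let
$$
s=\frac2{1+\alpha },\qquad r=\frac2{1-\alpha }.
$$
These are conjugate exponents, and $(1+\alpha )(s-1)=1-\alpha$. The substitutions
\begin{equation}\label{aff}
f(x)\mapsto |\lambda |^{1/s}f(b+\lambda x),\qquad b\in K,\ 0\ne \lambda \in K,
\end{equation}
preserve $\|f\|_s$, $Q(f)$, and the equation
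\begin{equation}\label{EL}
Gf=f^{s-1}.
\end{equation}

The inversion allows us to treat the exterior of $O$ as one more child of $O$. Let $a_1,\ldots ,a_q$ represent the classes of $O/P$. We call the {\it components} of $f$ the following $q+1$ functions of $z\in P$:
$$
f_0(z)=|z|^{-1-\alpha }f(1/z),\qquad f_i(z)=f(a_i+z),\quad i=1,\ldots ,q.
$$
Let $T$ be the integral operator on $P$ with the kernel $|z-z'|^{\alpha -1}-1$. This kernel is positive, and $T1$ is a constant. Points of different children of $O$ are at distance 1, and $|x-y|=|y|$ for $x\in O$, $y\notin O$. Together with (\ref{inv}), this gives
\begin{equation}\label{comp}
(Gf)(a_i+z)=t+(Tf_i)(z),\qquad |z|^{\alpha -1}(Gf)(1/z)=t+(Tf_0)(z),
\end{equation}
where $t=\sum_{j=0}^q\int_Pf_j\,dz$. It follows that
\begin{equation}\label{dec}
Q(f)=\sum\limits_{i=0}^q\int\limits_Pf_i\,Tf_i\,dz+\Bigl( \sum\limits_{i=0}^q\int\limits_Pf_i\,dz\Bigr)^2,\qquad \|f\|_s^s=\sum\limits_{i=0}^q\int\limits_P|f_i|^s\,dz
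\end{equation}
for every real $f$ with $Q(|f|)<\infty$.

For $N=0,1,2,\ldots$, let $X_N$ be the finite-dimensional space of real functions that are constant on each ball of radius $q^{-N}$ in $B_N$ and proportional to $|x|^{-1-\alpha }$ outside $B_N$. Such functions have bounded components, so that $Q$ is finite on $X_N$. Let $X_\infty$ be the real space $L_s(K)$. The case $N=\infty$ will be used only after the boundedness of $Q$ on $L_s$ has been deduced from the finite cases.

By a {\it maximizer on $X_N$} we mean a nonzero function $f\ge 0$ which maximizes $Q(f)/\|f\|_s^2$ on $X_N$ and is normalized by $Q(f)=\int f^s\,dx$. The normalization is achieved by a constant factor, since $s\ne 2$. For finite $N$ a maximizer exists, because $Q(f)\le Q(|f|)$ and $|f|\in X_N$ for $f\in X_N$.

\medskip
\begin{lem}
A maximizer on $X_N$, $0\le N\le \infty$, is positive and satisfies (\ref{EL}).
\end{lem}

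\medskip
{\it Proof}. By the vanishing of the first variation, the function $g=Gf-f^{s-1}$ is orthogonal to $X_N$. For $N=\infty$ this means that $g=0$.

Let $N$ be finite. Then $f$, and therefore $g$, is invariant under translations by elements of $B_{-N}$. If $|x|>q^N$, then by (\ref{inv}),
$$
\int\limits_{|y|>q^N}|x-y|^{\alpha -1}|y|^{-1-\alpha }\,dy=|x|^{\alpha -1}\int\limits_{|z|<q^{-N}}|z-1/x|^{\alpha -1}\,dz=\const \cdot |x|^{\alpha -1}.
$$
For such $x$, the contribution of $B_N$ to $(Gf)(x)$ and the term $f(x)^{s-1}$ are also proportional to $|x|^{\alpha -1}$. Thus $|g|^{r-2}g\in X_N$, and again $g=0$. Finally, $f^{s-1}=Gf>0$. $\qquad \blacksquare$

\medskip
We say that $f$ has a {\it power tail outside a ball $B$}, if $f(x)=c|x-b|^{-1-\alpha }$ for $x\notin B$, where $c>0$ and $b\in B$. The choice of $b\in B$ is immaterial. The next lemma is the main step.

\medskip
\begin{lem}
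Let $f$ be a maximizer on $X_N$, $0\le N\le \infty$. Then there is a ball on which $f$ is constant and outside which it has a power tail.
\end{lem}

\medskip
{\it Proof}. Let $B$ be a ball on which $f$ is not constant; for finite $N$, assume that $B\subset B_N$. We claim that {\it $f$ has a power tail outside one of the children of $B$.}

For finite $N$, the radius of $B$ exceeds $q^{-N}$. Hence, in all cases, $X_N$ contains the functions
\begin{equation}\label{test}
(f-c)\1_C,\qquad \left( f-c|x-b|^{-1-\alpha }\right) \1_{K\setminus B},
\end{equation}
where $C$ is a child of $B$, $b\in B$, and $c\in \mathbb R$. Applying a substitution (\ref{aff}) both to $f$ and to the space $X_N$, we may assume that $B=O$.

By Lemma 3 and (\ref{comp}), all the components of $f$ satisfy one and the same equation,
$$
f_i^{s-1}=t+Tf_i,\qquad i=0,1,\ldots ,q,
$$
with $t>0$. Lemma 2 yields a constant $c>0$, independent of $i$, such that $h_i=f_i-c\ge 0$. Let $h^{(i)}$ be the function on $K$ whose $i$-th component is $h_i$ and whose other components vanish. It is of the form (\ref{test}), and $0\le h^{(i)}\le f$.

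Suppose that $h_i\ne 0$ and $h_j\ne 0$ for some $i\ne j$. For any nonzero combination $h=\mu h^{(i)}+\nu h^{(j)}$, we drop the square in (\ref{dec}) and apply (\ref{unst}):
\begin{multline*}
Q(h)\ge \mu^2\int\limits_Ph_i\,Th_i\,dz+\nu^2\int\limits_Ph_j\,Th_j\,dz\\
>(s-1)\int\limits_P\left( \mu^2f_i^{s-2}h_i^2+\nu^2f_j^{s-2}h_j^2\right) dz=(s-1)\int\limits_Kf^{s-2}h^2\,dx.
\end{multline*}
This contradicts Lemma 1. Therefore at most one component of $f$ differs from $c$. Since $f$ is not constant on $O$, there is such a component, and its index $i$ is not 0. Then $f=c$ on $O\setminus (a_i+P)$ and $f(x)=c|x|^{-1-\alpha }$ outside $O$. In other words, $f(x)=c|x-a_i|^{-1-\alpha }$ outside $a_i+P$. The claim is proved.

There exists a ball outside which $f$ has a power tail. For finite $N$ we take $B_N$. For $N=\infty$ we apply the claim to any ball on which $f$ is not constant. As long as $f$ is not constant on the ball obtained, the claim allows us to replace it by one of its children. If this process did not stop, the balls would shrink to a point $b$. The coefficients of all the tails agree, since they are determined at infinity, and we would have $f(x)=c|x-b|^{-1-\alpha }$ on the whole of $K$. This function is not in $L_s$. $\qquad \blacksquare$

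\bigskip
{\bf 3.3. The best constants.} Lemma 4 leaves only one real parameter to be determined.

\medskip
\begin{teo}
Let $0<\alpha <n$, $s=2n/(n+\alpha )$, $r=2n/(n-\alpha )$.

{\rm (i)} For every $f\in L_s(K^n)$,
\begin{equation}\label{hls}
\iint |x-y|^{\alpha -n}f(x)\overline{f(y)}\,dx\,dy\le \frac{1-q^{-\alpha -n}}{1-q^{-\alpha }}\left( 1+q^{-n}\right)^{-\alpha /n}\|f\|_s^2.
\end{equation}
Equality holds if and only if $f(x)=c\max (q^k,|x-a|)^{-\alpha -n}$ for some $c\in \mathbb C$, $k\in \mathbb Z$, $a\in K^n$.

{\rm (ii)} For every $u\in \dot H^{\alpha /2}(K^n)$, we have $\E (u)\ge S\|u\|_r^2$, where $S$ is given by (\ref{sob}). Equality holds if and only if $u(x)=c\max (q^k,|x-a|)^{\alpha -n}$, with $c,k,a$ as above.
\end{teo}

\medskip
{\it Proof}. (i) Up to a substitution (\ref{aff}) and a positive factor, the functions described in Lemma 4 are
$$
F_\theta (x)=e^\theta \1_O(x)+q^{1/s}e^{-\theta }|x|^{-1-\alpha }\1_{K\setminus O}(x),\qquad \theta \in \mathbb R.
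$$
Put $\sigma =q^{(\alpha -1)/2}$. By (\ref{int}) and (\ref{inv}),
$$
J(\theta ):=\frac{Q(F_\theta )}{\|F_\theta \|_s^2}=\frac{2A\cosh 2\theta +2\sigma }{(2\cosh s\theta )^{2/s}}.
$$
This function is even. Since $2-s=\alpha s$,
$$
\frac{J'(\theta )}{2J(\theta )}=\frac{A\sinh (\alpha s\theta )-\sigma \sinh (s\theta )}{(A\cosh 2\theta +\sigma )\cosh s\theta }.
$$
The numerator vanishes at $\theta_0=(\log q)/(2s)$, where each of its two terms equals $\frac12q^{\alpha /2}(1-q^{-1})$. The ratio $\sinh (\alpha y)/\sinh y$ is strictly decreasing for $y>0$, because $y\coth y$ is strictly increasing. Hence $J$ is strictly increasing on $[0,\theta_0]$ and strictly decreasing on $[\theta_0,\infty )$. Its maximum is attained exactly at $\pm \theta_0$.

The functions $F_{\theta_0}$ and $F_{-\theta_0}$ are proportional to $F=\max (1,|x|)^{-1-\alpha }$ and to $\max (q,|x|)^{-1-\alpha }$, respectively. We have $\|F\|_s^s=1+q^{-1}$ and
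$$
Q(F)=A(1+q^{-1-\alpha })+2q^{-1}=(1+q^{-1})\frac{1-q^{-1-\alpha }}{1-q^{-\alpha }}.
$$
Thus $J(\theta_0)$ is the constant in (\ref{hls}), and equality holds for all the functions listed.

Lemma 4 with finite $N$ now proves (\ref{hls}) on every $X_N$, in particular for all real $f\in \mathcal D$. By Fatou's lemma it extends to all nonnegative $f\in L_s$, and by the inequality $Q(f)\le Q(|f|)$ to all $f\in L_s$.

Suppose that equality holds for some $f\ne 0$. Then $Q(f)=Q(|f|)$. The kernel is positive, so $f$ is a constant multiple of $|f|$, and hence of a maximizer on $X_\infty$. By Lemma 4 and the above properties of $J$, it has the required form.

(ii) Note that $S^{-1}=c_\alpha J(\theta_0)$. By (\ref{dual}) and (i),
\begin{equation}\label{chain}
\Bigl| \int u\overline f\,dx\Bigr|^2\le c_\alpha Q(f)\E (u)\le S^{-1}\|f\|_s^2\,\E (u)
\end{equation}
for $u,f\in \mathcal D$. This proves the inequality in (ii), and (\ref{chain}) extends by continuity to $u\in \dot H^{\alpha /2}$, $f\in L_s$. By continuity again, $D^{-\alpha }f$ is the element of $\dot H^{\alpha /2}$ representing the functional $u\mapsto \int u\overline f\,dx$.

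If $u\ne 0$ is an extremal, then the two ends of (\ref{chain}) coincide for $f=|u|^{r-2}u$. Hence $f$ is an extremal in (i), and $u=|f|^{s-2}f$ has the stated form. Conversely, let $f$ be a positive extremal in (i), and let $u=f^{s-1}$. By Lemma 3, $u$ is proportional to $D^{-\alpha }f$. Therefore both inequalities in (\ref{chain}) are equalities, and $\E (u)=S\|u\|_r^2$. $\qquad \blacksquare$

\medskip
On $\mathbb R^n$, every positive finite energy solution of the Euler--Lagrange equation is an extremal \cite{CLO}. Over $K$ this is false even for radial solutions, so that the equation alone does not identify the extremals.

\begin{exam}
The function $u(x)=\max (q^{1/2},|x|)^{\alpha -1}$ belongs to $\dot H^{\alpha /2}(K)$ and solves the equation $D^\alpha u=\const \cdot u^{r-1}$, but it is not an extremal.
\end{exam}

\medskip
{\it Proof}. This function is proportional to $F_0^{s-1}$. Since $J'(0)=0$, the function $F_0$ is a critical point of $Q(f)/\|f\|_s^2$ on the two-dimensional space $X_0$. The proof of Lemma 3 uses only the first variation, so $u$ is proportional to $D^{-\alpha }F_0$. On the other hand, $J(0)<J(\theta_0)$. $\qquad \blacksquare$

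\bigskip
{\bf 3.4. Radial symmetry of ground states.} When there is no invariance under inversion, the same argument still gives radial symmetry. Thus the ground states of the equation $D^\alpha u+Eu=|u|^{r-2}u$ always belong, after a translation, to the radial class considered in \cite{K14}.

\medskip
\begin{teo}
Let $\alpha >0$, $E>0$, and let $2<r<\infty$ be such that $H^{\alpha /2}(K^n)\subset L_r(K^n)$. Every minimizer of the quotient $(\E (u)+E\|u\|_2^2)/\|u\|_r^2$ on $H^{\alpha /2}(K^n)$ is a constant multiple of a positive non-increasing function of $|x-a|$, for some $a\in K^n$.
\end{teo}

\medskip
{\it Proof}. Let $s=r/(r-1)$, and let $\mathcal Q(f)$ be the right-hand side of (\ref{balls}). For $f\in \mathcal D$, and by continuity for $f\in L_s$,
$$
\mathcal Q(f)=\sup\limits_{0\ne v\in H^{\alpha /2}}\frac{\left| \int v\overline f\,dx\right|^2}{\E (v)+E\|v\|_2^2}.
$$
By H\"older's inequality, if $u$ is a minimizer, then $f=|u|^{r-2}u$ maximizes $\mathcal Q(f)/\|f\|_s^2$ on $L_s$. Comparison with $|f|$ shows that $\left| \int_Bf\,dx\right| =\int_B|f|\,dx$ for every ball. After multiplication by a constant we may therefore assume that $f\ge 0$ and $\mathcal Q(f)=\int f^s\,dx$. The first variation gives $f^{s-1}=\sum_Bw_B\1_B\int_Bf\,dx>0$.

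On a ball $B$ this equation reads
$$
f^{s-1}=t_B+R_{E,B}f,\qquad t_B=\sum\limits_{B'\supsetneq B}w_{B'}\int\limits_{B'}f\,dx>0.
$$
By (\ref{tau}) and Lemma 2, there are constants $c_B>0$ such that $h_B=(f-c_B)\1_B\ge 0$. The numbers $t_B$ and $\tau_B$, and hence $c_B$, are the same for all the children of a given ball.

If $B$ and $B'$ are disjoint, then by (\ref{balls}),
$$
\mathcal Q(\mu h_B+\nu h_{B'})\ge \mu^2\int h_B\,R_{E,B}h_B\,dx+\nu^2\int h_{B'}\,R_{E,B'}h_{B'}\,dx.
$$
By (\ref{unst}) and Lemma 1, one of the functions $h_B,h_{B'}$ vanishes. Thus the balls with $h_B\ne 0$ are nested, and by compactness they have a common point $a$.

The sphere $|x-a|=q^k$ consists of the $q-1$ children of $a+B_k$ not containing $a$. On all of them $f$ equals the same constant, and on the remaining child $f$ is not less than this constant. $\qquad \blacksquare$

\section{Sharp Bounds for Negative Eigenvalues}

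{\bf 4.1. Splitting a potential.} The following result reduces estimates for the number of bound states to estimates for a single one.

\medskip
\begin{teo}
Let $\alpha >0$, $E\ge 0$, and let $V$ be a potential on $K^n$ with $N(E,V)\ge m$. Then there exist pairwise disjoint compact open sets $\Omega_1,\ldots ,\Omega_m$, such that
$$
N(E,V\1_{\Omega_j})\ge 1,\qquad j=1,\ldots ,m.
$$
\end{teo}

\medskip
{\it Proof}. The form (\ref{form}) is negative definite on an $m$-dimensional subspace of $\mathcal D$. It remains so if $E$ is slightly increased and $V$ is replaced by $\min (V,l)\1_{B_l}$ with a large $l$. By monotonicity, sets found for the new data also serve for the old ones. Thus we may assume that $E>0$ and that $V$ is bounded and compactly supported.

It suffices to show that, for every bounded compactly supported potential $W$ with $N(E,W)\ge 1$, there is a ball $B$ such that
\begin{equation}\label{step}
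N(E,W\1_B)\ge 1,\qquad N(E,W\1_{K\setminus B})\ge N(E,W)-1.
\end{equation}
Indeed, we apply this to $V$, then to the remaining part $V\1_{K\setminus B}$, and so on, $m$ times. If $B^{(1)},\ldots ,B^{(m)}$ are the balls obtained, we put $\Omega_j=B^{(j)}\setminus \bigcup_{i<j}B^{(i)}$.

Call a ball $B$ {\it heavy}, if $\|W^{1/2}R_{E,B}W^{1/2}\|>1$. By (\ref{tau}), no ball of sufficiently small radius is heavy. If $B\supset \supp W$ has radius $q^{-l}$, then
$$
\|W^{1/2}(R_E-R_{E,B})W^{1/2}\|\le \|W\|_\infty \sum\limits_{k<l}g_k(E)\to 0,\qquad l\to -\infty .
$$
Since $\|W^{1/2}R_EW^{1/2}\|>1$, heavy balls exist. Hence there is a heavy ball $B$ having no heavy children. The first inequality in (\ref{step}) holds for it, because $R_E\ge R_{E,B}$ and the kernel of $R_{E,B}$ is supported in $B\times B$.

To prove the second one, let $Y$ be the span of the eigenfunctions of $W^{1/2}R_EW^{1/2}$ with eigenvalues exceeding 1, and let
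$$
Y_0=\Bigl\{ \varphi \in Y:\ \int\limits_BW^{1/2}\varphi \,dx=0\Bigr\} .
$$
Then $\dim Y_0\ge N(E,W)-1$. Take $0\ne \varphi \in Y_0$, and put $f=W^{1/2}\varphi$, $f'=f\1_{K\setminus B}$. The functions $f$ and $f'$ have equal integrals over every ball which contains $B$ or is disjoint from $B$. Any other ball lies in a child $C$ of $B$, where $f'$ vanishes. Since the children are not heavy, (\ref{balls}) gives
$$
\|\varphi \|_2^2<(R_Ef,f)=(R_Ef',f')+\sum\limits_C(R_{E,C}f,f)\le (R_Ef',f')+\|\varphi \1_B\|_2^2.
$$
Thus $(R_Ef',f')>\|\varphi \1_{K\setminus B}\|_2^2$. In particular, the mapping $\varphi \mapsto \varphi \1_{K\setminus B}$ is injective on $Y_0$. On its image, the Rayleigh quotient of the Birman--Schwinger operator of $W\1_{K\setminus B}$ exceeds 1. By the minimax principle, $N(E,W\1_{K\setminus B})\ge \dim Y_0$. $\qquad \blacksquare$

\bigskip
{\bf 4.2. The Cwikel--Lieb--Rozenblum inequality.} For $\kappa \ge 1$, $E\ge 0$, and $m\ge 1$, denote
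$$
\Lambda_m(\kappa ,E)=\inf \Bigl\{ \int\limits_{K^n}V^\kappa \,dx:\ V\ge 0,\ N(E,V)\ge m\Bigr\} .
$$

\medskip
\begin{teo}
{\rm (i)} For all $\alpha >0$, $\kappa \ge 1$, $E\ge 0$, and $m\ge 1$, we have $\Lambda_m(\kappa ,E)=m\Lambda_1(\kappa ,E)$.

{\rm (ii)} If $0<\alpha <n$, then $\Lambda_m(n/\alpha ,0)=mS^{n/\alpha }$. In particular, for $0\le V\in L_{n/\alpha }(K^n)$, the number of negative eigenvalues of $D^\alpha -V$ satisfies
$$
N(V)\le \frac1{1+q^{-n}}\left( \frac{1-q^{-\alpha -n}}{1-q^{\alpha -n}}\right)^{n/\alpha }\int\limits_{K^n}V^{n/\alpha }\,dx.
$$
The constant is optimal, and remains so if only potentials with $N(V)\ge m$ are admitted.
\end{teo}

\medskip
{\it Proof}. (i) If $N(E,V)\ge m$, then the integral of $V^\kappa$ over each of the sets $\Omega_j$ from Theorem 3 is at least $\Lambda_1$. Hence $\Lambda_m\ge m\Lambda_1$.

Conversely, suppose that the form (\ref{form}) takes a value $-\delta <0$ at some $u\in \mathcal D$. Put $W=V\1_{\supp u}$. Choose points $x_1,\ldots ,x_m$ so far apart that the translates $u_j=u(\cdot -x_j)$ have disjoint supports, and consider the potential $V'=\sum_jW(\cdot -x_j)$. In the basis $u_1,\ldots ,u_m$, its form (\ref{form}) has the diagonal entries $-\delta$. The other entries are the values of the Fourier transform of $|\xi |^\alpha |\widetilde u(\xi )|^2$ at the points $x_i-x_j$. They tend to zero as $|x_i-x_j|\to \infty$, by the Riemann--Lebesgue lemma. For a suitable choice of the points we get $N(E,V')\ge m$, while $\int (V')^\kappa dx\le m\int V^\kappa dx$. Hence $\Lambda_m\le m\Lambda_1$.

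(ii) Let $r=2/(1-\alpha )$. By H\"older's inequality, $\int V|u|^2\,dx\le \|V\|_{1/\alpha }\|u\|_r^2$, with equality when $V$ is proportional to $|u|^{r-2}$. Therefore
$$
\Lambda_1(1/\alpha ,0)^\alpha =\inf\limits_{0\ne u\in \mathcal D}\frac{\E (u)}{\|u\|_r^2}=S
$$
by Theorem 1. It remains to apply (i). $\qquad \blacksquare$

\bigskip
{\bf 4.3. The critical Lieb--Thirring inequality.} For $\alpha >n$ the integral
$$
\Phi (E)=\int\limits_{K^n}\frac{d\xi }{|\xi |^\alpha +E}=(1-q^{-n})\sum\limits_{k\in \mathbb Z}\frac{q^{nk}}{q^{\alpha k}+E},\qquad E>0,
$$
converges. The function $E^{1-n/\alpha }\Phi (E)$ is continuous and invariant under $E\mapsto q^\alpha E$, so it attains its maximum.

\medskip
\begin{teo}
Let $\alpha >n$, $0\le V\in L_1(K^n)$, and let $-E_1\le -E_2\le \ldots$ be the negative eigenvalues of $D^\alpha -V$. Then
\begin{equation}\label{lt}
\sum\limits_j\frac1{\Phi (E_j)}\le \int\limits_{K^n}V\,dx.
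\end{equation}
Consequently,
\begin{equation}\label{lt2}
\sum\limits_jE_j^{1-n/\alpha }\le \Bigl( \max\limits_{E>0}E^{1-n/\alpha }\Phi (E)\Bigr) \int\limits_{K^n}V\,dx.
\end{equation}
The constant in (\ref{lt2}) is optimal, even if only the first term of the sum is retained.
\end{teo}

\medskip
{\it Proof}. By (\ref{res}), the kernel of $R_E$ at $|x-y|=q^{-l}$ equals
$$
\Phi_l(E)=\sum\limits_{k\le l}q^kg_k(E),
$$
and $\Phi_l(E)\to \Phi (E)$ as $l\to \infty$. Put $\mathcal A_E=\Phi (E)^{-1}V^{1/2}R_EV^{1/2}$. Since $\Tr V^{1/2}\Pi_kV^{1/2}=q^k\int V\,dx$, this nonnegative operator has the trace $\int V\,dx$. Let $\Sigma_m(E)$ be the sum of its $m$ largest eigenvalues. We show that $\Sigma_m(E)$ is non-increasing in $E$.

Let $E'>E$. The ratio
$$
\frac{g_k(E')}{g_k(E)}=\frac{q^{\alpha k}+E}{q^{\alpha k}+E'}\cdot \frac{q^{\alpha (k+1)}+E}{q^{\alpha (k+1)}+E'}
$$
increases with $k$. Therefore its weighted averages $\Phi_l(E')/\Phi_l(E)$ increase with $l$, and the positive numbers
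$$
\psi_l=\frac{\Phi_l(E')\Phi (E)}{\Phi_l(E)\Phi (E')}
$$
increase to 1. Let $\psi_{-\infty }\ge 0$ be their limit as $l\to -\infty$. The kernel of $\mathcal A_{E'}$ is the kernel of $\mathcal A_E$ multiplied by $\psi (x-y)$, where
$$
\psi =\psi_{-\infty }+\sum\limits_{l\in \mathbb Z}(\psi_l-\psi_{l-1})\1_{B_{-l}}.
$$
The coefficients here are nonnegative and their sum is 1. Since $\1_{B_{-l}}(x)=q^{-l}\int_{B_l}\chi (x\xi )\,d\xi$, the function $\psi$ is the Fourier transform of a probability measure $\mu$. Thus
$$
\mathcal A_{E'}=\int\limits_KU_\xi \mathcal A_EU_\xi^*\,d\mu (\xi ),
$$
where $U_\xi$ is the unitary operator of multiplication by $\chi (x\xi )$. The sum of the $m$ largest eigenvalues of a nonnegative compact operator $\mathcal A$ is the maximum of $\Tr (\mathcal A\Pi )$ over orthogonal projections $\Pi$ of rank $m$. Hence $\Sigma_m(E')\le \Sigma_m(E)$.

Now we argue as in \cite{HLT}. By the Birman--Schwinger principle, the $m$-th eigenvalue of $\mathcal A_{E_m}$ equals $1/\Phi (E_m)$. Thus $\Sigma_1(E_1)=1/\Phi (E_1)$, and for $m\ge 2$,
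$$
\Sigma_m(E_m)=\Sigma_{m-1}(E_m)+\frac1{\Phi (E_m)}\ge \Sigma_{m-1}(E_{m-1})+\frac1{\Phi (E_m)}.
$$
By induction, $\sum_{j\le m}1/\Phi (E_j)\le \Sigma_m(E_m)\le \int V\,dx$. This proves (\ref{lt}) and (\ref{lt2}).

To prove optimality, fix $E>0$ and $c>1/\Phi (E)$, and take $V=cq^l\1_{B_{-l}}$, so that $\int V\,dx=c$. The Rayleigh quotient of $V^{1/2}R_EV^{1/2}$ at $\1_{B_{-l}}$ is at least $c\Phi_l(E)$, which exceeds 1 for large $l$. Then $E_1>E$. Letting $c\to 1/\Phi (E)$, we see that no constant less than $E^{1-1/\alpha }\Phi (E)$ is admissible. $\qquad \blacksquare$

\bigskip
{\bf 4.4. Generalizations.} By the minimax principle, the upper bounds in Theorem 4(ii) and (\ref{lt2}) extend to potentials of variable sign, with the positive part of $V$ on the right.

Theorem 3 also transfers weighted inequalities without loss. Suppose that $\|\omega u\|_r^2\le C\E (u)$ for all $u\in \mathcal D$, where $\omega >0$ and $2<r<\infty$. Applying H\"older's inequality on each set $\Omega_j$, we get
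$$
N(V)\le C^\kappa \int \left( \omega^{-2}V\right)^\kappa dx,\qquad \kappa =\frac r{r-2}.
$$

Finally, the proofs of Theorems 2, 3, 4(i) and of (\ref{lt}) do not use the homogeneity of the symbol. They apply to any symbol $a(|\xi |)$ for which the sequence $a(q^k)$, $k\in \mathbb Z$, increases strictly from 0 to $\infty$. One replaces $q^{\alpha k}$ by $a(q^k)$ in (\ref{res}) and, in the case of (\ref{lt}), assumes that $(a(|\xi |)+1)^{-1}$ is integrable.

\end{document}
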